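\documentclass[12pt,reqno]{amsart}

\usepackage{amsmath,amsfonts,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Sch}{\mathfrak{S}}
\newcommand{\const}{\mathrm{const}\ }
\DeclareMathOperator{\tr}{Tr}

\begin{document}

\title{Cwikel's theorem via Plancherel and Bessel}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove Frank's trace inequality for $a(-i\nabla)^{1/2}b(X)a(-i\nabla)^{1/2}$, including its constant, and with it Cwikel's theorem and the Cwikel--Lieb--Rozenblum bound. The proof consists of Plancherel's identity, Bessel's inequality and three elementary integrals. It carries over to operator-valued functions, and evaluating one of the integrals exactly lowers the constant.
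\end{abstract}

\maketitle

\section{Introduction}

Let $f(X)$ and $g(-i\nabla)$ be the operators on $L_2(\R^d)$ which multiply a function by $f$ and its Fourier transform by $g$, respectively. Confirming a conjecture of Simon \cite{Si}, Cwikel \cite{Cw} showed that the singular values of $f(X)g(-i\nabla)$ are $O(n^{-1/q})$ whenever $q>2$, $f\in L_q$ and $g$ lies in weak $L_q$. The case $g(\xi)=|\xi|^{-1}$, $d\geq3$, is the Cwikel--Lieb--Rozenblum (CLR) bound \cite{Cw,Li,Ro}
\begin{equation}\label{eq:clr}
N(0,-\Delta+V)\leq\const\int_{\R^d}V_-^{d/2}\,dx
\end{equation}
for the number of negative eigenvalues of a Schr\"odinger operator. Frank \cite{Fr} deduced both results from a trace inequality with an explicit constant, which is Theorem \ref{main} below. Our purpose is to give a simpler proof of that inequality.

The shortest earlier proofs that we know are of two kinds. Frank, following Rumin \cite{Ru1,Ru2}, passes to a dual inequality for density matrices, truncates these in momentum space and bounds the truncated densities pointwise from below. Hundertmark, Kunstmann, Ried and Vugalter \cite{HKRV}, refining Cwikel's method, write $f(X)g(-i\nabla)$ as a sum of two pseudo-differential operators. They control one by a maximal Fourier multiplier bound and the other in Hilbert--Schmidt norm, and they combine the two by Ky Fan's inequality. Their estimates also lead to Theorem \ref{main}. Carvalho Corso and Ried \cite{CR} expressed the multiplier bound as the $L_1$ norm of a Fourier transform and found the best constant which this method can give.

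We need neither a dual problem nor a decomposition of the operator. Instead, we fix orthonormal functions $u_1,\ldots,u_N$, with density $\rho=\sum_n|u_n|^2$, and regard $f$ as the variable. Plancherel's identity and Bessel's inequality read
\begin{equation}\label{eq:pb}
\sum_n\int_{\R^d}|\widehat{fu_n}|^2\,d\xi=\int_{\R^d}\rho\,|f|^2\,dx
\qquad\text{and}\qquad
\sum_n|\widehat{fu_n}(\xi)|^2\leq(2\pi)^{-d}\int_{\R^d}|f|^2\,dx\,.
\end{equation}
Both right sides are local in $f$. We may therefore decide at each point $x$ separately how much of $f(x)$ to assign to either of them. The best choice gives
\begin{equation}\label{eq:key}
\sum_n\int_{\R^d}\frac{m}{1+m}\,|\widehat{fu_n}|^2\,d\xi
\leq\int_{\R^d}\frac{\rho\,\sigma}{\rho+\sigma}\,|f|^2\,dx
\end{equation}
for every function $m\geq0$ and every positive number $\sigma\geq(2\pi)^{-d}\int m\,d\xi$. Theorem~\ref{main} follows by integrating \eqref{eq:key} over a one-parameter family of functions $m$. This is carried out in Section \ref{sec:cwikel}, which is self-contained.

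The idea of estimating one piece by Plancherel and the other by Bessel, and then integrating over a scale parameter, is Rumin's. Our family of functions $m$ is modelled on a computation in \cite{Fr}; see Subsection \ref{sec:origin}. What we have not seen elsewhere is the splitting of $f$ according to the density $\rho$ and the resulting inequality \eqref{eq:key}. One benefit of it appears in Section \ref{sec:gen}. The operator-valued case, which in \cite{Fr} requires a modified argument and a larger constant, now costs nothing extra. The constant obtained there is smaller than the scalar one in \cite{Fr}, but larger than the optimized ones in \cite{HKRV,CR}.

To show how \eqref{eq:key} is used, we close the introduction by deriving \eqref{eq:clr} from it. Suppose that $-\Delta+V$ has at least $N$ negative eigenvalues and put $f=V_-^{1/2}$. The Birman--Schwinger principle provides orthonormal $u_1,\ldots,u_N$ with $\int|\xi|^{-2}|\widehat{fu_n}|^2\,d\xi\geq1$. Let $m$ be the characteristic function of the ball $\{|\xi|^{-2}>t\}$, so that $m/(1+m)=m/2$ and we can take $\sigma=c_d\,t^{-d/2}$. Integration over $t$ and H\"older's inequality give
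\begin{align*}
N&\leq2\int_{\R^d}V_-\int_0^\infty\min\{\rho,c_d\,t^{-d/2}\}\,dt\,dx\\
&=\const\int_{\R^d}V_-\,\rho^{1-2/d}\,dx
\leq\const\|V_-\|_{d/2}\,N^{1-2/d}\,,
\end{align*}
which is \eqref{eq:clr}.

\section{Cwikel's theorem}\label{sec:cwikel}

We write $\|a\|_{p,w}^p=\sup_{\tau>0}\tau^p|\{|a|>\tau\}|$ and denote by $L_{p,w}(\R^d)$ the set of functions for which this is finite. Further, $p'=p/(p-1)$ and $\widehat u(\xi)=(2\pi)^{-d/2}\int e^{-i\xi\cdot x}u(x)\,dx$. The following is \cite[Theorem 2.1]{Fr}.

\begin{theorem}\label{main}
Let $p>1$, and let $a\in L_{p,w}(\R^d)$ and $b\in L_p(\R^d)$ be non-negative. Then for every $\mu>0$
$$
\tr\left(a(-i\nabla)^{1/2}b(X)a(-i\nabla)^{1/2}-\mu\right)_+
\leq\mu^{1-p}\,\frac{(p+1)^{p-1}}{(p-1)^p}\,(2\pi)^{-d}\,\|a\|_{p,w}^p\,\|b\|_p^p\,.
$$
\end{theorem}

The product on the left is understood, as usual, as $LL^*$ with $L=a(-i\nabla)^{1/2}b(X)^{1/2}$. Explicitly,
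$$
\widehat{Lu}=a^{1/2}\,\widehat{b^{1/2}u}\,.
$$
The right side is a well-defined function for every $u\in L_2$, because $b^{1/2}\in L_2+L_\infty$ and hence $b^{1/2}u\in L_1+L_2$. The proof will show that $L$ is bounded on $L_2$.

We first record the consequence for singular values. Let $n(\kappa,K)$ be the rank of the spectral projection of $K^*K$ for the interval $(\kappa^2,\infty)$, and let $\|K\|_{q,w}^q=\sup_{\kappa>0}\kappa^q\,n(\kappa,K)$. The operators for which this is finite are compact and form the weak Schatten class $\Sch_{q,w}$.

\begin{corollary}[Cwikel's theorem]\label{cwikel}
For $q>2$, $f\in L_q(\R^d)$ and $g\in L_{q,w}(\R^d)$,
$$
\|f(X)g(-i\nabla)\|_{q,w}^q\leq\left(\frac q{q-2}\right)^{q/2}\left(\frac{q+2}{q-2}\right)^{(q-2)/2}(2\pi)^{-d}\,\|f\|_q^q\,\|g\|_{q,w}^q\,.
$$
\end{corollary}

\begin{proof}
Put $a=|g|^2$, $b=|f|^2$ and $p=q/2$. Up to unitary factors the operator is $L^*$. Use $(\kappa^2-\mu)\,n(\kappa,L^*)\leq\tr(LL^*-\mu)_+$ and Theorem \ref{main} with $\mu=\kappa^2/p'$.
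\end{proof}

The proof of the theorem rests on \eqref{eq:key}, which we now state precisely.

\begin{lemma}\label{key}
Let $u_1,\ldots,u_N$ be orthonormal in $L_2(\R^d)$ and $\rho=\sum_n|u_n|^2$. Let $\sigma>0$ and let $m\geq0$ satisfy $(2\pi)^{-d}\int m\,d\xi\leq\sigma$. Then for every $f\in L_2(\R^d)+L_\infty(\R^d)$
$$
\sum_n\int_{\R^d}\frac{m}{1+m}\,|\widehat{fu_n}|^2\,d\xi
\leq\int_{\R^d}\frac{\rho\,\sigma}{\rho+\sigma}\,|f|^2\,dx\,.
$$
\end{lemma}

\begin{proof}
Write $f=f_0+f_1$ with
$$
f_0=\frac{\sigma f}{\rho+\sigma}\,,\quad f_1=\frac{\rho f}{\rho+\sigma}\,,
\qquad\text{so that}\qquad
\rho|f_0|^2+\sigma|f_1|^2=\frac{\rho\,\sigma}{\rho+\sigma}\,|f|^2\,.
$$
We may assume that the last function is integrable. Then $f_0u_n$ and $f_1$ belong to $L_2$. By the Schwarz inequality,
\begin{equation}\label{eq:schwarz}
\frac m{1+m}\,|z+w|^2\leq|z|^2+m|w|^2\qquad\text{for }z,w\in\C\,.
\end{equation}
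We take $z=\widehat{f_0u_n}(\xi)$ and $w=\widehat{f_1u_n}(\xi)$, sum over $n$ and integrate over $\xi$. By Plancherel, the first term on the right contributes $\int\rho|f_0|^2\,dx$. Bessel's inequality for the function $e^{i\xi\cdot x}\overline{f_1(x)}$ gives $\sum_n|\widehat{f_1u_n}(\xi)|^2\leq(2\pi)^{-d}\|f_1\|_2^2$, so the second term contributes at most $\sigma\int|f_1|^2\,dx$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
We may assume that $B=(2\pi)^{-d}\|a\|_{p,w}^p$ is positive. For $t>0$ let
$$
m_t=\big((a/t)^r-1\big)_+\,,\qquad\text{where}\quad r=\frac{p-1}2\,,
$$
and put $c=\frac{p-1}{p+1}$, which equals both $\frac r{r+1}$ and $\frac r{p-r}$. Then
\begin{equation}\label{eq:first}
\int_0^\infty\frac{m_t}{1+m_t}\,dt=\int_0^a\big(1-(t/a)^r\big)\,dt=c\,a
\end{equation}
and, since $\{m_t>y\}=\{a>t(1+y)^{1/r}\}$ for $y>0$,
\begin{equation}\label{eq:second}
(2\pi)^{-d}\int_{\R^d}m_t\,d\xi\leq B\,t^{-p}\int_0^\infty(1+y)^{-p/r}\,dy=c\,B\,t^{-p}\,.
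\end{equation}
Let $u_1,\ldots,u_N$ be orthonormal. We apply Lemma \ref{key} with $f=b^{1/2}$, $m=m_t$ and $\sigma=cBt^{-p}$, and integrate over $t$. At a point $x$ with $b(x)>0$ we bound $\rho\sigma/(\rho+\sigma)$ by $\rho$ if $t\leq c\mu/b(x)$ and by $\sigma$ otherwise. By Tonelli's theorem,
$$
c\sum_n\|Lu_n\|^2
\leq\int_{\{b>0\}}\left(c\mu\,\rho+cB\,b\int_{c\mu/b}^\infty\frac{dt}{t^p}\right)dx
=c\mu N+c\,\frac{(c\mu)^{1-p}}{p-1}\,B\,\|b\|_p^p\,.
$$
In other words, $\sum_n(\|Lu_n\|^2-\mu)$ does not exceed the right side of the claimed inequality. The case $N=1$ shows that $L$ is bounded. Letting the $u_n$ exhaust an orthonormal basis of the spectral subspace of $L^*L$ for $(\mu,\infty)$, we obtain the bound for $\tr(L^*L-\mu)_+$. This equals $\tr(LL^*-\mu)_+$, since $L^*L$ and $LL^*$ are unitarily equivalent on the orthogonal complements of their kernels.
\end{proof}

\section{Generalizations}\label{sec:gen}

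\subsection{Operator-valued functions}

The Fourier transform served only to diagonalize $a(-i\nabla)$. We now repeat the argument for an abstract operator, and this time we evaluate the last integral exactly.

Let $X$ be a sigma-finite measure space and $\mathcal H$ a separable Hilbert space. Operator-valued functions on $X$ act on $L_2(X,\mathcal H)$ by multiplication, and $\Sch_q$ denotes the Schatten class. The density of orthonormal functions $u_1,\ldots,u_N\in L_2(X,\mathcal H)$ is the finite rank operator $\rho(x)=\sum_n|u_n(x)\rangle\langle u_n(x)|$, for which $\int_X\tr_{\mathcal H}\rho\,dx=N$. We put
$$
\Lambda_p=\left(\frac{p+1}{p-1}\right)^{1/p'}\int_0^\infty\frac{ds}{1+s^p}
=\left(\frac{p+1}{p-1}\right)^{1/p'}\frac{\pi/p}{\sin(\pi/p)}\,.
$$

\begin{theorem}\label{general}
Let $p>1$ and $B>0$, and let $A$ be a non-negative self-adjoint operator in $L_2(X,\mathcal H)$ such that
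\begin{equation}\label{eq:ass}
\|\chi_{(\tau,\infty)}(A)\,h\|_{\Sch_2}^2\leq B\,\tau^{-p}\int_X\tr_{\mathcal H}hh^*\,dx
\end{equation}
for all $\tau>0$ and all $h\in L_2(X,\Sch_2(\mathcal H))$ with $\sup_x\|h(x)\|<\infty$. Let $f\in L_{2p}(X,\Sch_{2p}(\mathcal H))$. Then $A^{1/2}f$ is defined on all functions supported in one of the sets $X_k=\{x:\|f(x)\|\leq k\}$ and extends to a bounded operator $L$. For orthonormal $u_1,\ldots,u_N$,
\begin{equation}\label{eq:local}
\sum_n\|Lu_n\|^2\leq\Lambda_p\,B^{1/p}\int_X\tr_{\mathcal H}f\rho^{1/p'}f^*\,dx\,.
\end{equation}
Consequently,
\begin{equation}\label{eq:weak}
\|L\|_{2p,w}^{2p}\leq\Lambda_p^p\,B\int_X\tr_{\mathcal H}(f^*f)^p\,dx\,.
\end{equation}
\end{theorem}

\begin{proof}
Assume first that $f$ is bounded. With $r$ and $c$ as before, let $M_t=((A/t)^r-1)_+$ and $\sigma_t=cBt^{-p}$. For fixed $t$ we split $f$ into $f_0=f\sigma_t(\rho+\sigma_t)^{-1}$ and $f_1=f\rho(\rho+\sigma_t)^{-1}$. Both are bounded, and $\tr_{\mathcal H}f_1f_1^*\leq\sigma_t^{-1}\|f\|^2\tr_{\mathcal H}\rho$ is integrable. As in \eqref{eq:second}, assumption \eqref{eq:ass} gives
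$$
\sum_n\|M_t^{1/2}f_1u_n\|^2
\leq\int_0^\infty\|\chi_{(y,\infty)}(M_t)f_1\|_{\Sch_2}^2\,dy
\leq\sigma_t\int_X\tr_{\mathcal H}f_1f_1^*\,dx\,.
$$
Using \eqref{eq:schwarz} in a spectral representation of $A$, we obtain
\begin{align*}
\sum_n\Big\langle fu_n,\frac{M_t}{1+M_t}fu_n\Big\rangle
&\leq\int_X\tr_{\mathcal H}\left(f_0\rho f_0^*+\sigma_tf_1f_1^*\right)dx
=\int_X\tr_{\mathcal H}f\,\frac{\rho\,\sigma_t}{\rho+\sigma_t}\,f^*\,dx\,.
\end{align*}
We integrate over $t$. By \eqref{eq:first} the left side becomes $c\sum_n\|A^{1/2}fu_n\|^2$. On the right side we use, for each eigenvalue $\lambda$ of $\rho(x)$,
$$
\int_0^\infty\frac{\lambda\,\sigma_t}{\lambda+\sigma_t}\,dt=(cB)^{1/p}\,\lambda^{1/p'}\int_0^\infty\frac{ds}{1+s^p}\,.
$$
This proves \eqref{eq:local} for bounded $f$. By H\"older's inequality for traces and for integrals,
\begin{equation}\label{eq:holder}
\int_X\tr_{\mathcal H}f\rho^{1/p'}f^*\,dx\leq\left(\int_X\tr_{\mathcal H}(f^*f)^p\,dx\right)^{1/p}N^{1/p'}\,.
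\end{equation}
For general $f$ we apply these bounds to $f\chi_{X_k}$. The case $N=1$ yields the bounded extension $L$, and \eqref{eq:local} follows because $L\chi_{X_k}\to L$ strongly. Finally, if the $u_n$ lie in the spectral subspace of $L^*L$ for $(\kappa^2,\infty)$, then the left side of \eqref{eq:local} is at least $\kappa^2N$. Together with \eqref{eq:holder} this gives \eqref{eq:weak}.
\end{proof}

Since $\int_0^\infty(1+s^p)^{-1}ds<\int_0^\infty\min\{1,s^{-p}\}\,ds=p'$, we have $\Lambda_p^p<(p')^p\big(\frac{p+1}{p-1}\big)^{p-1}$. Thus \eqref{eq:weak} improves the constant in Corollary \ref{cwikel}.

It also covers the setting of \cite[Theorem 3.1]{Fr}. There $\Phi:L_2(X,\mathcal H)\to L_2(Y,\mathcal G)$ is unitary with an integral kernel satisfying $\|\Phi(y,x)\|\leq C$, and $g$ is an operator-valued function on $Y$ whose norm $G(y)=\|g(y)\|$ lies in $L_{q,w}(Y)$, $q>2$. The kernel of $\chi_{(\tau,\infty)}(gg^*)\Phi h$ vanishes unless $G(y)^2>\tau$, and its Hilbert--Schmidt norm at $(y,x)$ is at most $C\|h(x)\|_{\Sch_2}$. Hence $A=\Phi^*gg^*\Phi$ satisfies \eqref{eq:ass} with $p=q/2$ and $B=C^2\|G\|_{q,w}^q$. Applying \eqref{eq:weak} to $f^*$ we find
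$$
\|f\Phi^*g\|_{q,w}^q\leq\Lambda_{q/2}^{q/2}\,C^2\,\|G\|_{q,w}^q\int_X\|f(x)\|_{\Sch_q}^q\,dx\,.
$$

\subsection{The CLR inequality for other kinetic energies}

For $A=T^{-1}$, assumption \eqref{eq:ass} is an integrated form of the bound $\|\chi_{(0,E)}(T)(x,x)\|\leq BE^p$ on the local density of states. As in \cite{Fr}, no positivity of the heat kernel is needed.

\begin{corollary}\label{clrgen}
Let $T$ be a non-negative self-adjoint operator in $L_2(X,\mathcal H)$ with trivial kernel, and suppose that $A=T^{-1}$ satisfies \eqref{eq:ass} for some $p>1$. Then for $0\leq W\in L_p(X,\Sch_p(\mathcal H))$ the form sum $T-W$ satisfies
$$
N(0,T-W)\leq\Lambda_p^p\,B\int_X\tr_{\mathcal H}W^p\,dx\,.
$$
\end{corollary}

\begin{proof}
By Theorem \ref{general}, $L=T^{-1/2}W^{1/2}$ is compact, so the form sum is well defined. The Birman--Schwinger principle gives $N(0,T-W)\leq n(1,L)$, and \eqref{eq:weak} applies.
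\end{proof}

\begin{example}
For $T=-\Delta$ in $\R^3$ we have $p=3/2$ and $B=(6\pi^2)^{-1}$. This gives $\Lambda_p^pB\approx0.142$ in \eqref{eq:clr}, for scalar and operator-valued potentials alike. The scalar constant in \cite{Fr} is $0.196$. The method of \cite{HKRV} gives $0.182$ with the simple multiplier $\min\{t,t^{-1}\}$ and $0.127$ with the optimal one from \cite{CR}. Lieb's constant for scalar potentials \cite{Li} is $0.116$.
\end{example}

\section{Concluding remarks}

\subsection{A phase space bound}

The functions $m_t$ in the proof of Theorem \ref{main} matter only for the value of the constant. If we take instead $m=\chi_{\{a>t\}}$ and $\sigma=(2\pi)^{-d}|\{a>t\}|$, and divide the range of $t$ at $\mu/(2b(x))$, the same proof gives
$$
\tr\left(a(-i\nabla)^{1/2}b(X)a(-i\nabla)^{1/2}-\mu\right)_+
\leq\iint_{\R^d\times\R^d}\big(2\,a(\xi)\,b(x)-\mu\big)_+\,\frac{dx\,d\xi}{(2\pi)^d}\,.
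$$
Since $\mu$ is arbitrary, the eigenvalues of the operator are submajorized by twice its symbol. Levitina, Sukochev and Zanin \cite{LSZ} proved such a bound in a more general, non-commutative setting, with $532$ in place of $2$. The value $2$ can also be extracted from the estimates in \cite{HKRV}.

\subsection{Relation to earlier arguments}\label{sec:origin}

The weights on the two sides of \eqref{eq:key} are parallel sums in the sense of Anderson and Duffin \cite{AD}, and the proof of Lemma \ref{key} is the usual variational argument for them. In the language of real interpolation, \eqref{eq:pb} says that the linear map $f\mapsto(\widehat{fu_n})_n$ is bounded from $L_2(\rho\,dx)$ to $L_2(\ell_2)$ and from $L_2(dx)$ to $L_\infty(\ell_2)$. The right side of \eqref{eq:key} is the square of the quadratic $K$-functional of the two weighted spaces. Thus \eqref{eq:local} is an explicit instance of interpolation with change of measure, which goes back to Stein and Weiss \cite{SW}.

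The functions $m_t$ come from the identity
$$
\big(\sqrt\alpha-\sqrt\beta\big)_+^2=\max_{m\geq0}\left(\frac m{1+m}\,\alpha-m\beta\right),\qquad\alpha,\beta>0\,,
$$
in which the maximum is attained at $m=(\sqrt{\alpha/\beta}-1)_+$. The left side, with $\beta$ proportional to $\tau^{1-p}$, is the expression integrated in \cite[Lemma 2.5]{Fr}. This suggested the exponent $r=(p-1)/2$. Finally, a trigonometric factor like the one in $\Lambda_p$ was gained for the Lieb--Thirring inequality in \cite{FHJN}, by smoothing Rumin's cut-off in momentum space.

\end{document}
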